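\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Roman{mainThm}}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\af}{\mathbb{A}_f}
\newcommand{\afp}{\mathbb{A}_f^p}
\newcommand{\g}{\mathsf{G}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\x}{\mathsf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
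\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\bSh}{\mathbf{Sh}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Art}{\mathrm{Art}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\spd}{Spd}

\title{A short construction of Igusa stacks of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daniels, van Hoften, Kim and Zhang proved that every Shimura variety of abelian type has an Igusa stack, which is cohomologically smooth with constant dualizing sheaf. We give a short proof of their theorem, starting as they do from the Hodge type case. We obtain the Igusa stack as a moduli stack of $p$-adic uniformization maps. The key point is that relative period domains carry no nonconstant functions in characteristic $p$.
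\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Scholze conjectured that the Hodge--Tate period map of a Shimura variety is the base change of a map to $\Bun_G$, the stack of $G$-bundles on the Fargues--Fontaine curve; see \cite[Conjecture 1.1]{Zha23}. The source of that map is called the Igusa stack. Daniels, van Hoften, Kim and Zhang \cite{DvHKZ26} proved the conjecture for all Shimura data of abelian type. They used it to study the cohomology of Shimura varieties and to compare local Langlands correspondences for classical groups.

This note gives a simpler proof of their existence theorem. We do not revisit its applications.

\subsection{Main result}
Fix a Shimura datum $(\g,\x)$ of abelian type, any prime $p$, and a place $v\mid p$ of the reflex field $\mathsf{E}$. Write $E=\mathsf{E}_v$ and $G=\g_{\qp}$, and let $\mu$ be the class of Hodge cocharacters. For a compact open subgroup $K^p\subset\g(\afp)$, let $\Sh_{K^p}(\g)$ be the Shimura variety of tame level $K^p$ and infinite level at $p$, viewed as a diamond over $\spd E$. Let $\Sh_{K^p}(\g)^\circ$ be its good reduction locus.

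\begin{mainThm}[{\cite[Theorem I]{DvHKZ26}}]\label{Thm:Main}
For every $K^p$ there are a v-stack $\Igs_{K^p}$ over $\fp$, an open substack $\Igs^\circ_{K^p}$, and Cartesian squares
\[
\begin{tikzcd}
\Sh_{K^p}(\g)^\circ \arrow[hook]{r}\arrow{d} & \Sh_{K^p}(\g)\arrow{r}{\pi_\HT}\arrow{d} & \Gr_{G,\mu^{-1}}\arrow{d}{\BL}\\
\Igs^\circ_{K^p}\arrow[hook]{r} & \Igs_{K^p}\arrow{r} & \Bun_{G,\mu^{-1}}.
\end{tikzcd}
\]
For every prime $\ell\neq p$, the stacks $\Igs_{K^p}$ and $\Igs_{K^p}^\circ$ are $\ell$-cohomologically smooth of dimension zero over $\fp$, and their dualizing sheaves are constant. Their limits over $K^p$ are Igusa stacks in the sense of Kim (Definition \ref{Def:Igusa}).
\end{mainThm}

On the good reduction locus, Igusa stacks were first constructed by Zhang \cite{Zha23} for unramified data of PEL type. The Hodge type case followed in \cite{DvHKZ24}, and Schnelle \cite{Schn26} treated some data of abelian type. Kim \cite{Kim25} proved that Igusa stacks are unique and functorial and that their existence passes to subdata. He also extended the Hodge type case to the whole Shimura variety. For related recent work on uniformization and $L$-parameters, see Shen--Wu \cite{ShW26}. The proof in \cite{DvHKZ26} is the only earlier proof of Theorem \ref{Thm:Main} known to us.

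Like that proof, ours takes the Hodge type case as given (Theorem \ref{Thm:Hodge}). We use no result of \cite{DvHKZ26}. Apart from their role in the Hodge type case, we do not use Kim's theorems on uniqueness, functoriality and subdata either. We do use Scholze's theorem that the Hodge--Tate period map of a compactified Siegel variety is affinoid.

\subsection{The proof of Theorem \ref{Thm:Main}}
The fibre $\cM_\cE$ of $\BL$ over a bundle $\cE$ is a local Shimura variety of infinite level, on which $\Gamma=G(\qp)\times\phi^\Z$ acts. By a \emph{uniformization} we mean a $\Gamma$-equivariant map from $\cM_\cE$ to the Shimura variety that respects the period maps. Uniformizations form a v-stack $\cU$ over $\Bun_G$. This stack involves no choices, so every symmetry of the Shimura datum acts on it. We find the Igusa stack inside $\cU$.

\smallskip\noindent\textbf{Step 1.}
Every section of $\cO^\flat$ on $\cM_\cE/\Gamma$ is constant (Lemma \ref{Lem:Key}). So if an Igusa stack exists and such sections separate the points of its fibres, then it equals $\cU$. This applies to data of Hodge type, and it replaces the appeal to Kim's functoriality theorem.

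\smallskip\noindent\textbf{Step 2.}
For a torus, Step 1 reduces the problem to exhibiting one uniformization, and the Lubin--Tate tower provides it. The presentations of $\Bun_T$ and $\BL$ over $\fp$ in \cite[Section 3]{DvHKZ26} are not needed.

\smallskip\noindent\textbf{Step 3.}
There is an ad-isomorphism $\h\to\g$ such that $\Sh(\h)$ is a union of components of a product of varieties from Steps 1 and 2. A uniformization that meets this union stays inside it, so $\cU_\h$ is an Igusa stack for $\h$.

\smallskip\noindent\textbf{Step 4.}
We define the Igusa stack of $\g$ to be the image of $\cU_\h\times\g(\afp)\to\cU_\g$. The fibre product formula then comes down to a short computation with complex points. This replaces the pushouts along Deligne's group $\mathcal{A}(\g)$ and its extensions, and the verification of the cocycle condition, in \cite[Sections 4.2 and 4.3]{DvHKZ26}. We pass to finite level by taking a quotient of sheaves of sets on $\Bun_G$, which does not require $K^p$ to act freely.

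\smallskip\noindent\textbf{Step 5.}
We compute the dualizing sheaf relative to $\spd E/\phi^\Z$. This needs neither the dualizing sheaf of $\Bun_G$ nor the unimodular gerbes of \cite[Section 5.1]{DvHKZ26}.

\smallskip
Several ideas are borrowed. Uniformization maps go back to Rapoport--Zink \cite{RZ96}. Kim \cite{Kim25} encoded an Igusa stack by a global family of them, and used connectedness together with $G(\qp)$-equivariance, following \cite{GLX22}. The route through tori and an auxiliary group $\h$ is that of \cite{DvHKZ26}, and rests on work of Deligne \cite{Del79} and Lovering \cite{Lov17}. The use of geometric Lubin--Tate theory \cite{Far20,FS21} for tori also comes from \cite{DvHKZ26}. Step 5 is a variant of the proof of \cite[Theorem 8.3.1]{DvHKZ24}. What we add is Step 1 and the construction of the Igusa stack inside $\cU$.

\subsection{Organization of the paper}
Section \ref{Sec:Prelim} states the results we quote. Sections \ref{Sec:Unif} and \ref{Sec:Tori} carry out Steps 1 and 2, Section \ref{Sec:Abelian} carries out Steps 3 and 4, and Section \ref{Sec:Dual} carries out Step 5.

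\subsection{Notation and conventions}
\begin{itemize}[leftmargin=*]
\item Sheaves and stacks are taken for the v-topology on perfectoid spaces over $\fp$. We write $\cO^\flat$ for the structure sheaf of this site and $\phi$ for the absolute Frobenius. Locally profinite sets are identified with the sheaves they define.
\item A \emph{geometric point} is a map from $\spa C=\spa(C,\cO_C)$, with $C$ complete and algebraically closed. Two maps to a sheaf that is separated over a base agree if they agree on the base and on geometric points, because their equalizer is closed.
\item Groups act on the right. Canonical models are normalized as in \cite{Mil05}, and the Artin map $\Art$ sends uniformizers to geometric Frobenius elements. Schubert cells are normalized as in \cite{SW20}, so that $\cO\hookrightarrow\cO(D)$ has type $\mu^{-1}$ for the identity cocharacter $\mu$ of $\mathbb{G}_m$.
\item Sans serif letters denote groups over $\Q$, and italic letters their base changes to $\qp$. An \emph{ad-isomorphism} is a homomorphism that carries centre into centre and induces an isomorphism of adjoint groups.
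\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Period domains}

\subsubsection{}
Let $E/\qp$ be a finite extension with residue field $\fq$. Let $G/\qp$ be a connected reductive group, and let $\mu$ be a conjugacy class of minuscule cocharacters defined over $E$. We allow $E$ to be larger than the field of definition of $\mu$. Put
\[
\Gr=\Gr_{G,\mu^{-1},E},\qquad \cB=\Bun_{G,\mu^{-1}},\qquad \Div=\spd E/\phi^\Z,\qquad \Gamma=G(\qp)\times\phi^\Z,
\]
with the group as a subscript when necessary.

An $S$-point of $\Gr$ consists of an untilt $S^\sharp$ over $E$ and a modification $\alpha\colon\cE^0\dashrightarrow\cE$ of the trivial $G$-bundle on the curve $X_S$, of type $\mu^{-1}$ along $S^\sharp$. The map $\BL\colon\Gr\to\cB$ remembers $\cE$. The group $G(\qp)$ acts on $\alpha$ by precomposition. Since $\phi_S$ induces the identity of $X_S$, the Frobenius of $\Gr$ moves the point of $\spd E$ but leaves the divisor, $\cE$ and $\alpha$ unchanged. Thus $\Gamma$ acts on $\Gr$ over $\cB$.

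\subsubsection{}\label{sub:MP}
For $\cE\colon S\to\cB$, put
\[
\cM_\cE=S\times_\cB\Gr,\qquad \cP_\cE=\cM_\cE/\Gamma.
\]
The action of $\Gamma$ on $\cM_\cE$ is free. The modifications $\cE'\dashrightarrow\cE$ of type $\mu^{-1}$ along a varying $D\in\Div$ are classified by a bundle of flag varieties over $S\times\Div$, associated with the $G$-torsor $\cE|_D$ \cite[Proposition 19.4.2]{SW20}. By \cite[Theorem III.2.4]{FS21}, the sheaf $\cP_\cE$ is the open locus in this bundle where $\cE'$ is geometrically trivial.

\begin{Thm}[{\cite[Corollary 6.4.2]{DvHKZ24}, \cite[Theorem 1.1]{GL22}}]\label{Thm:Conn}
The map $\cP_\cE\to S\times\Div$ is a v-cover. Its geometric fibres, which are the diamonds of open subspaces of flag varieties, are connected.
\end{Thm}

Versions of the next lemma appear in \cite[Lemma 6.4]{Kim25} and \cite[Section 4.3]{DvHKZ26}.

\begin{Lem}\label{Lem:AdIso}
Let $f\colon H\to G$ be an ad-isomorphism compatible with the classes $\mu$. Then $\Gr_H=\Gr_G$, and for every $\cE\colon S\to\cB_H$ we have
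\[
\cM_{f_*\cE}=\cM_\cE\times^{H(\qp)}G(\qp).
\]
\end{Lem}

\begin{proof}
Flag varieties depend only on the adjoint group. This gives the first claim, and shows that $\cP_\cE\subset\cP_{f_*\cE}$ are open in the same flag bundle. We must show that they are equal. At a geometric point, $\cE'$ is trivial if and only if it is semistable and its Kottwitz invariant vanishes. That invariant is locally constant \cite[Theorem III.2.7]{FS21}, and each fibre of the flag bundle is connected and meets $\cP_\cE$. So it vanishes everywhere. Finally, $\cE'$ is semistable if $f_*\cE'$ is.
\end{proof}

\subsection{Shimura varieties}
Let $(\g,\x)$ be a Shimura datum, $Z$ the centre of $\g$, and $\x^+$ a connected component of $\x$, with stabilizer $\g(\Q)_+$ in $\g(\Q)$. We write $\bSh(\g)$ for the canonical model at infinite level. If $E$ is a $p$-adic completion of a number field containing the reflex field, we write $\Sh(\g)$ for the associated diamond over $\spd E$. The period map $\pi_\HT\colon\Sh(\g)\to\Gr$ is $G(\qp)$-equivariant, $\g(\afp)$-invariant and functorial in the datum; see \cite[Section 2.6]{PR24} and \cite[Section 4]{Kim25}. We use the following standard facts, where a superscript $-$ denotes closure in $\g(\af)$.

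\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} Put $\Delta=\g(\Q)_+Z(\Q)^-$, acting on $\x^+$ through $\g^{\mathrm{ad}}(\Q)$. Then
\[
\bSh(\g)(\C)=\Delta\backslash\bigl(\x^+\times\g(\af)\bigr),
\]
and $\g(\af)=\Delta\Omega$ for some compact open subset $\Omega$ \cite[Lemmas 5.11 and 5.12, Theorem 5.28]{Mil05}.

\item\label{S2} The set $\pi_0(\bSh(\g)_\C)$ is a torsor under the profinite abelian group $\g(\af)/\g(\Q)_+^-$ \cite[Proposition 2.1.14]{Del79}.

\item\label{S3} An injective morphism of Shimura data induces a closed immersion at infinite level \cite[Proposition 1.15]{Del71}. An ad-isomorphism induces finite \'etale maps at neat levels, and so maps each connected component onto a connected component.

\item\label{S4} For neat $K$, the map $\Sh(\g)\to\Sh_K(\g)$ is a torsor under $K/(K\cap Z(\Q)^-)$ \cite[Section 1.5.8]{KSZ21}. Hence $\Sh_{K^p}(\g)$ is the quotient sheaf $\Sh(\g)/K^p$. If $K=K^pK_p$ is neat, then $\Sh_{K^p}(\g)\to\Sh_K(\g)$ is a torsor under $K_p/N$, where $N\subset Z(\qp)$ is the projection of $K\cap Z(\Q)^-$.

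\item\label{S5} For data of abelian type, $\Sh_K(\g)^\circ$ is the unique quasicompact open whose classical points are those with potentially crystalline $\g^{\mathrm{ad}}(\qp)$-valued Galois representation \cite[Lemma 3.6 and Section 5]{IM20}. This description is preserved by pullback along the finite maps induced by Hecke operators and ad-isomorphisms. So $\Sh(\g)^\circ$ is $\g(\af)$-stable, and its preimage under an ad-isomorphism $\h\to\g$ is $\Sh(\h)^\circ$.
\end{enumerate}

\subsection{Igusa stacks}

\subsubsection{}\label{sub:BLstar}
A \emph{$\Gamma$-space} is a small v-sheaf $Y\to\Gr$ with an action of $\Gamma$ lifting the action on $\Gr$. For example, $\Sh(\g)$ is a $\Gamma$-space, with $\phi$ acting by the absolute Frobenius.

We identify sheaves of sets on $\cB$ with v-stacks $I$ over $\cB$ whose fibres are sheaves. For such an $I$, the sheaf
\[
\BL^*I=I\times_\cB\Gr
\]
has an action of $\Gamma$ through the second factor. The functor $\BL^*$ commutes with limits and colimits. Since $\BL$ is a v-cover, it also detects isomorphisms, open immersions and separated maps \cite[Proposition 10.11]{Sch17}.

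\begin{Def}\label{Def:Igusa}
Let $Y$ be $\Sh(\g)$ or $\Sh(\g)^\circ$. An \emph{Igusa stack} for $Y$ is a sheaf $I$ on $\cB$ with an action of $\g(\afp)$, together with a $\g(\afp)$-equivariant isomorphism of $\Gamma$-spaces $\BL^*I\cong Y$.
\end{Def}

This is a restatement of \cite[Definition 5.5]{Kim25}. There $I$ is a v-stack over $\cB$, but its fibres are sheaves because $Y$ is a sheaf. Kim asks that $\phi\times\mathrm{id}$ act trivially on $I\times_\cB\Gr$. This says that $\mathrm{id}\times\phi$ is the absolute Frobenius, which is our $\phi$-equivariance. An Igusa stack remains one when $E$ is enlarged.

\begin{Thm}[{\cite[Theorem I]{DvHKZ24}, \cite[Theorem D]{Kim25}}]\label{Thm:Hodge}
If $(\g,\x)$ is of Hodge type, then $\Sh(\g)$ has an Igusa stack, and $\Sh(\g)^\circ$ is the preimage of an open substack of it.
\end{Thm}

\begin{Thm}[{\cite[Theorem 3.3.18]{Sch15}}]\label{Thm:Scholze}
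Let $(\g,\x)$ be a Siegel datum and let $K^p$ be sufficiently small. Then $\Gr$ is covered by opens whose preimages in $\Sh_{K^p}(\g)$ are open subspaces of affinoid perfectoid spaces.
\end{Thm}

\section{Uniformizations}\label{Sec:Unif}

In this section we show that a sheaf on $\cB$ with enough functions can be recovered from its $\Gamma$-space.

\subsection{Functions on period domains}
Fix a uniformizer $\pi$ of $E$, and let $E_\infty$ be the completed Lubin--Tate extension attached to $\pi$. Its tilt is $\fq(\!(t^{1/p^\infty})\!)$. We write $\phi_q$ for the $q$-power Frobenius.

\begin{Lem}\label{Lem:Key}
For every geometric point $\cE\colon\spa C\to\cB$ we have $\cO^\flat(\cP_\cE)=C$.
\end{Lem}

\begin{proof}
Let $F\in\cO^\flat(\cP_\cE)$. By Theorem \ref{Thm:Conn}, a geometric fibre of $\cP_\cE\to\spa C\times\Div$ is the diamond of a smooth connected rigid space $V$ over an algebraically closed extension of $\qp$. Sections of the untilted structure sheaf on $V^\diamondsuit$ are analytic functions on $V$ \cite[Proposition 10.2.3]{SW20}. So the restriction of $F$ to $V^\diamondsuit$ is a sequence $F_0,F_1,\ldots\in\cO(V)$ with $F_{n+1}^p=F_n$.

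On a closed unit polydisc in $V$ the Gauss norm is multiplicative, and a coordinate derivation $\partial$ does not increase it. Therefore
\[
\|\partial F_0\|=\|p^nF_n^{p^n-1}\partial F_n\|\le|p|^n\|F_0\|\qquad\text{for all }n.
\]
Thus $F_0$ is constant on the polydisc, and hence on $V$. The same holds for every $F_n$. So $F$ is constant on geometric fibres, and descends along the v-cover $\cP_\cE\to\spa C\times\Div$.

Choose an embedding $\fq\subset C$. Then $\spa C\times\Div$ is covered by the punctured perfectoid disc $\spa C\times_{\fq}\spd E_\infty$. On this disc $F$ is a convergent series $\sum_{r\in\Z[1/p]}c_rt^r$, invariant under $\mathrm{id}\times\phi_q$. Hence $c_r=c_{r/q^n}$ for all $n$. If $r\neq0$, convergence on a circle forces $c_{r/q^n}\to0$, so $c_r=0$.
\end{proof}

\subsection{The sheaf of uniformizations}

\begin{Def}
Let $Y$ be a $\Gamma$-space. A \emph{uniformization} of $Y$ at $\cE\colon S\to\cB$ is a $\Gamma$-equivariant map $\theta\colon\cM_\cE\to Y$ over $\Gr$. Uniformizations form a sheaf $\cU(Y)$ on $\cB$. The $S$-points of $\BL^*\cU(Y)$ are the isomorphism classes of triples $(\cE,\theta,m)$, where $m$ is a section of $\cM_\cE\to S$. There is a $\Gamma$-equivariant map over $\Gr$
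\[
\ev\colon\BL^*\cU(Y)\to Y,\qquad(\cE,\theta,m)\mapsto\theta(m).
\]
We call $Y$ \emph{uniformizable} if $\ev$ is an isomorphism.
\end{Def}

We say that $Y$ has \emph{enough functions} if $Y\to\Gr$ is separated and, for every geometric point $z\colon\spa C\to\Gr$, the elements of $\cO^\flat(Y_z)$ separate the $C$-points of the fibre $Y_z$. This property passes to products over $\Gr$. It holds whenever $Y\to\Gr$ is separated with profinite geometric fibres.

\begin{Prop}\label{Prop:Rigid}
Let $I$ be a sheaf on $\cB$ such that $Y=\BL^*I$ is a $\Gamma$-space with enough functions. Then the natural map $I\to\cU(Y)$ is an isomorphism, and $Y$ is uniformizable.
\end{Prop}

\begin{proof}
A uniformization at $\cE\colon S\to\cB$ is the same as a $\Gamma$-invariant $S$-map $\theta\colon\cM_\cE\to I_S$, where $I_S=I\times_\cB S$. We must show that $\theta$ comes from a unique section of $I_S\to S$. As $\cM_\cE\to S$ is a v-cover, it suffices to show that $\theta(m)=\theta(m')$ whenever $m$ and $m'$ lie over the same point of $S$.

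Since $I_S\to S$ is separated, we may assume that $S=\spa C$ and that $m,m'$ are $C$-points. Then $m$ identifies $I_S$ with a geometric fibre of $Y\to\Gr$, so functions separate its $C$-points. By Lemma \ref{Lem:Key}, every function on $I_S$ pulls back under $\theta$ to a constant. Hence $\theta(m)=\theta(m')$.

The last claim follows because the composite $\BL^*I\to\BL^*\cU(Y)\to Y$ is the identity.
\end{proof}

\begin{Cor}\label{Cor:Const}
Let $\cE\colon S\to\cB$ and let $\Pi$ be a profinite set. Every $\Gamma$-invariant map $\cM_\cE\to\Pi$ factors uniquely through $S$.
\end{Cor}

\begin{proof}
Take $I=\Pi\times\cB$ in Proposition \ref{Prop:Rigid}.
\end{proof}

\begin{Lem}\label{Lem:HodgeFunctions}
If $(\g,\x)$ is of Hodge type, then $\Sh(\g)$ has enough functions.
\end{Lem}

\begin{proof}
By \ref{S3}, a geometric fibre of $\pi_\HT$ embeds into a geometric fibre for a Siegel datum. Two distinct points of the latter remain distinct at some small tame level. At that level the whole fibre maps to an affinoid perfectoid space by Theorem \ref{Thm:Scholze}, and the two points are separated by a function on that space.
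\end{proof}

In particular, the Igusa stack of a datum of Hodge type is $\cU(\Sh(\g))$.

\section{Igusa stacks for tori}\label{Sec:Tori}

\subsection{The Lubin--Tate uniformization}
Consider a Shimura datum whose group is a torus $\T$. Then $\Gr=\spd E$, and $\Sh(\T)\to\spd E$ is a torsor under the profinite group $A=\T(\af)/\T(\Q)^-$.

Let $T_0=\operatorname{Res}_{E/\qp}\mathbb{G}_m$, and let $\mu_0$ be its cocharacter given by the identity embedding of $E$. Let $r\colon T_0\to T$ be the homomorphism with $r\circ\mu_0=\mu$. The reciprocity law defining the canonical model says that $\bSh(\T)$ has a point $s$ over $E^{\mathrm{ab}}$, and that
\begin{equation}\label{Eq:Rec}
\Art(a)(s)=s\cdot r(a)\qquad\text{for all }a\in E^\times.
\end{equation}

\begin{Prop}\label{Prop:Torus}
The $\Gamma$-space $\Sh(\T)$ is uniformizable.
\end{Prop}

\begin{proof}
Two uniformizations at $\cE\colon S\to\cB$ differ by a $\Gamma$-invariant map $\cM_\cE\to A$, that is, by a unique element of $A(S)$ (Corollary \ref{Cor:Const}). So it suffices to show that uniformizations exist v-locally on $\cB$. For then $\cU(\Sh(\T))$ is an $A$-torsor, and $\ev$ is a map of $A$-torsors.

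Let $k=\overline{\mathbb{F}}_q$. We regard the line bundle $\cO(1)$ on the Fargues--Fontaine curve of $E$ as a $T_0$-bundle over $\spd k$. Then $\cM_{\cO(1)}/\phi^\Z$ is the sheaf of fibrewise nonzero sections of $\cO(1)$, with $E^\times$ acting by multiplication. By \cite[Proposition II.2.2 and Corollary II.2.4]{FS21}, this is the punctured universal cover of the Lubin--Tate group, and
\[
\cM_{\cO(1)}/\phi^\Z\cong\spd E_\infty\times_{\fq}\spd k=\spd\widehat{E}^{\mathrm{ab}}
\]
over $\Div$. A unit $a\in\cO_E^\times$ acts on the right side by $\Art(a)$ \cite[Theorem 3]{LT65}. The uniformizer $\pi$ acts by $\phi_q\times\mathrm{id}$. This is the composite of the absolute Frobenius $\phi_q\times\phi_q$ with $\mathrm{id}\times\phi_q^{-1}=\Art(\pi)$. Thus every $a\in E^\times$ acts by $\Art(a)$, up to a power of the absolute Frobenius.

By \eqref{Eq:Rec}, the point $s$ therefore gives a map
\[
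\cM_{\cO(1)}/\phi^\Z\cong\spd\widehat{E}^{\mathrm{ab}}\xrightarrow{\ s\ }\Sh(\T)\to\Sh(\T)/\phi^\Z
\]
over $\Div$ that is equivariant along $r$. Pulling back along $\spd E\to\Div$, we get an $E^\times\times\phi^\Z$-equivariant map $\cM_{\cO(1)}\to\Sh(\T)$ over $\spd E$. It extends to a uniformization
\[
\cM_{r_*\cO(1)}=\cM_{\cO(1)}\times^{E^\times}T(\qp)\to\Sh(\T),
\]
where the equality is one of $T(\qp)$-torsors over $\spd k\times\spd E$. Finally, $r_*\cO(1)\colon\spd k\to\cB$ is a v-cover, because its base change $\cM_{r_*\cO(1)}\to\spd E$ along $\BL$ is one.
\end{proof}

\section{Igusa stacks for Shimura varieties of abelian type}\label{Sec:Abelian}

In this section we construct the diagram in Theorem \ref{Thm:Main}. Let $(\g,\x)$, $v$ and $E$ be as in that theorem.

\subsection{Ascending from Hodge type}

\subsubsection{}
There is a datum $(\g_1,\x_1)$ of Hodge type, with reflex field $\mathsf{E}_1$, such that:
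\begin{itemize}
\item there is a central isogeny $\g_1^{\mathrm{der}}\to\g^{\mathrm{der}}$ identifying the adjoint Shimura data;
\item the place $v$ splits completely in $\mathsf{E}'=\mathsf{E}\mathsf{E}_1$.
\end{itemize}
This is Deligne's construction \cite[Proposition 2.3.10]{Del79}, with its auxiliary CM fields obtained by adjoining an imaginary quadratic field in which $p$ splits; see also the proof of \cite[Lemma 4.6.22]{KP18}. By real approximation, we may conjugate the isogeny by an element of $\g^{\mathrm{ad}}(\Q)$ so that $\x_1$ and $\x$ have a common component $\x^+$.

Let $\h$ be the identity component of $\g_1\times_{\g^{\mathrm{ad}}}\g$. The points of $\x^+$ define a Shimura datum for $\h$ with reflex field $\mathsf{E}'$. The group $\h^{\mathrm{der}}$ is the graph of the isogeny, so it maps isomorphically to $\g_1^{\mathrm{der}}$. With $\T=\h/\h^{\mathrm{der}}$, we obtain ad-isomorphisms of Shimura data
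\[
j\colon\h\hookrightarrow\g_1\times\T,\qquad f\colon\h\to\g,
\]
the first of which is injective. Choose a place of $\mathsf{E}'$ above $v$. Its completion is $E$, and we take all diamonds over this field.

\begin{Prop}\label{Prop:Ascend}
The $\Gamma_H$-space $\Sh(\h)$ is uniformizable. Moreover, $\Sh(\h)^\circ=\BL^*\cU_\h^\circ$ for a subsheaf $\cU_\h^\circ$ of $\cU(\Sh(\h))$.
\end{Prop}

\begin{proof}
Regard $Y=\Sh(\g_1\times\T)$ as a $\Gamma_H$-space over $\Gr_H=\Gr_{G_1}$. Let $I_1$ be the Igusa stack of $\g_1$ given by Theorem \ref{Thm:Hodge}. Let $I$ be the product of the pullbacks of $I_1$ and $\cU(\Sh(\T))$ to $\cB_H$. Then $Y=\BL^*I$ by Proposition \ref{Prop:Torus}, and $Y$ has enough functions by Lemma \ref{Lem:HodgeFunctions}. By Proposition \ref{Prop:Rigid}, we have $I=\cU(Y)$ and $Y$ is uniformizable.

By \ref{S2}, the group $\h(\af)$ acts on the profinite set $\pi_0(\bSh(\g_1\times\T)_E)$ through a profinite quotient. So the orbit space $\Pi$ is profinite, and we have a $\Gamma_H$-invariant map $\nu\colon Y\to\Pi$. By \ref{S2} and \ref{S3}, the map $j$ is a closed immersion whose image is the union of the components in a single orbit $o\in\Pi$. That is, $\Sh(\h)=\nu^{-1}(o)$.

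Now let $(\cE,\theta,m)$ be an $S$-point of $\BL^*\cU(Y)$ with $\theta(m)\in\Sh(\h)(S)$. By Corollary \ref{Cor:Const}, the map $\nu\circ\theta$ factors through $S$. It equals $o$ on $m$, hence everywhere, so $\theta$ takes values in $\Sh(\h)$. Thus $\Sh(\h)$ is uniformizable.

Finally, let $\cU_\h^\circ\subset\cU(\Sh(\h))\subset I$ be the preimage of the open substack of $I_1$ in Theorem \ref{Thm:Hodge}. Then $\BL^*\cU_\h^\circ=\Sh(\h)^\circ$ by \ref{S5}.
\end{proof}

\subsection{Descending to abelian type}

\subsubsection{}
For any Shimura datum, write $\cU_\g=\cU(\Sh(\g))$ and $\tU_\g=\BL^*\cU_\g$. The group $\g(\afp)$ acts on $\cU_\g$ through its action on $\Sh(\g)$. So $\g(\af)$ acts on $\tU_\g$ by
\[
(\cE,\theta,m)\cdot a=(\cE,\theta\cdot a^p,m\cdot a_p),
\]
and $\ev$ is $\g(\af)$-equivariant.

Let $f\colon\h\to\g$ be any ad-isomorphism of Shimura data, and let $\theta$ be a uniformization of $\Sh(\h)$ at $\cE$. By Lemma \ref{Lem:AdIso}, there is a unique uniformization $f_*\theta$ of $\Sh(\g)$ at $f_*\cE$ with
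\[
(f_*\theta)(f_*m)=f(\theta(m))\qquad\text{for all }m\in\cM_\cE.
\]
This defines maps $f_*\colon\cU_\h\to\cU_\g$ and $f_*\colon\tU_\h\to\tU_\g$. The second is a map of sheaves. It commutes with $\ev$, is equivariant along $\h(\af)\to\g(\af)$, and is compatible with composition of ad-isomorphisms.

Let $\Delta\subset\g(\af)$ be as in \ref{S1}. The image of $\gamma\in\Delta$ in the adjoint group is rational and lies in the identity component of $\g^{\mathrm{ad}}(\mathbb{R})$. So conjugation by $\gamma$ defines automorphisms $\ad\gamma$ of the Shimura data of both $\g$ and $\h$, and $f\circ\ad\gamma=\ad\gamma\circ f$.

\begin{Lem}\label{Lem:Inner}
For $\gamma\in\Delta$, the automorphism $(\ad\gamma)_*$ of $\tU_\g$ is the action of $\gamma^{-1}\in\g(\af)$.
\end{Lem}

\begin{proof}
The same statement holds on $\Sh(\g)$, because $[\gamma h,\gamma a\gamma^{-1}]=[h,a\gamma^{-1}]$ by \ref{S1}. Since $\ad\gamma$ is conjugation by $\gamma_p$ on $G$, there is a natural isomorphism $(\ad\gamma)_*\cE\cong\cE$. It carries $(\ad\gamma)_*m$ to $m\gamma_p^{-1}$ for every $m\in\cM_\cE$. It therefore carries $(\ad\gamma)_*\theta$ to the map $\theta'$ with $\theta'(m\gamma_p^{-1})=\theta(m)\gamma^{-1}$. As $\theta'$ is $G(\qp)$-equivariant, we get $\theta'=\theta\cdot(\gamma^p)^{-1}$.
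\end{proof}

We now return to the ad-isomorphism $f\colon\h\to\g$ chosen before Proposition \ref{Prop:Ascend}.

\begin{Def}
Let $\Igs\subset\cU_\g$ be the image of the map
\[
\cU_\h\times\g(\afp)\to\cU_\g,\qquad(\theta,a)\mapsto(f_*\theta)\cdot a.
\]
In other words, $\Igs$ is the sheaf on $\cB_G$ of those uniformizations that are v-locally isomorphic to one of this form. Let $\Igs^\circ\subset\Igs$ be the image of $\cU_\h^\circ\times\g(\afp)$.
\end{Def}

\begin{Thm}\label{Thm:Descend}
The map $\ev$ makes $\Igs$ an Igusa stack for $\Sh(\g)$, and $\Igs^\circ$ an Igusa stack for $\Sh(\g)^\circ$.
\end{Thm}

\begin{proof}
Both sheaves are $\g(\afp)$-stable, and $\ev$ is $\g(\afp)\times\Gamma$-equivariant. So we need only show that $\ev$ maps $\BL^*\Igs$ isomorphically onto $\Sh(\g)$, and $\BL^*\Igs^\circ$ onto $\Sh(\g)^\circ$.

Using Proposition \ref{Prop:Ascend}, define
\[
u=f_*\circ\ev^{-1}\colon\Sh(\h)\to\tU_\h\to\tU_\g.
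\]
Then $\ev\circ u=f$. By the functoriality of pushforward and Lemma \ref{Lem:Inner},
\begin{equation}\label{Eq:u}
u(xc)=u(x)f(c),\qquad u\bigl((\ad\gamma)(x)\bigr)=u(x)\gamma^{-1}
\end{equation}
for $c\in\h(\af)$ and $\gamma\in\Delta$. By Lemma \ref{Lem:AdIso}, every section of $\cM_{f_*\cE}$ is locally of the form $(f_*m)a_p$. Hence $\BL^*\Igs$ is the image of
\[
\Sh(\h)\times\g(\af)\to\tU_\g,\qquad(x,a)\mapsto u(x)a.
\]
Note that $\ev(u(x)a)=f(x)a$.

\emph{Surjectivity.} With $\Omega$ as in \ref{S1}, the map $\bSh(\h)\times\Omega\to\bSh(\g)_{\mathsf{E}'}$ given by $(x,a)\mapsto f(x)a$ is surjective on complex points. It is an inverse limit of finite \'etale maps by \ref{S3}, so it induces a v-cover of diamonds.

\emph{Injectivity.} Let $x,x'$ and $a$ be $S$-points with $f(x')=f(x)a$. We must show that $u(x')=u(x)a$. Both sides lie over the same point of $\Gr$, so they are given by two maps $\cM_\cE\to\Sh(\g)$ for the same $\cE$. As $\Sh(\g)$ is separated, we may assume that $S$ is a geometric point.

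Then $x$ and $x'$ are points of the $\mathsf{E}'$-scheme $\bSh(\h)$ with values in a common field. This scheme is a countable limit of varieties, so both points are defined over a countable extension $L$ of $\mathsf{E}'$. Embed $L$ into $\C$ over $\mathsf{E}'$, and write $x=[h,c]$ and $x'=[h',c']$ with $h,h'\in\x^+$. By \ref{S1}, there is $\gamma\in\Delta$ with
\[
h'=\gamma h,\qquad f(c')=\gamma f(c)a.
\]
Put $e=(\ad\gamma)(c)^{-1}c'\in\h(\af)$. Then $f(e)=\gamma a$ and $x'=(\ad\gamma)(x)\cdot e$. The last identity holds over $L$, because $\ad\gamma$ and $e$ act on the canonical model. Now \eqref{Eq:u} gives
\[
u(x')=u(x)\gamma^{-1}f(e)=u(x)a.
\]

\emph{Good reduction.} The sheaf $\ev(\BL^*\Igs^\circ)$ is the image of $\Sh(\h)^\circ\times\g(\af)$ in $\Sh(\g)$. By \ref{S5}, this product is the preimage of $\Sh(\g)^\circ$ under the v-cover $(x,a)\mapsto f(x)a$. So its image is $\Sh(\g)^\circ$.
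\end{proof}

\subsection{Finite level}\label{sub:Finite}
Define
\[
\Igs_{K^p}=\Igs/K^p,\qquad\Igs^\circ_{K^p}=\Igs^\circ/K^p,
\]
where the quotients are taken in sheaves of sets on $\cB$. Since $\BL^*$ commutes with colimits, Theorem \ref{Thm:Descend} and \ref{S4} give isomorphisms of $\Gamma$-spaces
\[
\BL^*\Igs_{K^p}\cong\Sh_{K^p}(\g),\qquad\BL^*\Igs^\circ_{K^p}\cong\Sh_{K^p}(\g)^\circ.
\]
These are the Cartesian squares of Theorem \ref{Thm:Main}. The map $\Igs^\circ_{K^p}\to\Igs_{K^p}$ is an open immersion, and the maps
\[
\Igs\to\varprojlim_{K^p}\Igs_{K^p},\qquad\Igs^\circ\to\varprojlim_{K^p}\Igs^\circ_{K^p}
\]
are isomorphisms, because these statements hold after applying $\BL^*$ (Section \ref{sub:BLstar}). It remains to prove the cohomological assertion of Theorem \ref{Thm:Main}.

\section{The dualizing sheaf of the Igusa stack}\label{Sec:Dual}

\subsection{Two smooth maps}

\subsubsection{}\label{sub:Trace}
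Fix $\ell\neq p$. It suffices to treat the coefficients $\Lambda=\Z/\ell^n\Z$, since other $\ell$-power torsion coefficients follow by extension of scalars. We use the six operations of \cite{Sch17}, as extended to stacky maps in \cite{Man22}. We abbreviate ``$\ell$-cohomologically smooth'' to ``smooth'' and put $\omega_g=g^!\Lambda$. Smoothness can be checked v-locally on the target and on a smooth cover of the source. For smooth maps, $\omega_g$ is invertible and commutes with base change, and $\omega_{g'g}=\omega_g\otimes g^*\omega_{g'}$ \cite[Section 8]{Man22}.

If $g$ comes from a smooth separated map of rigid spaces of relative dimension $d$, then $g$ is smooth and the trace gives an isomorphism $\omega_g\cong\Lambda(d)[2d]$; see \cite[Chapter 7]{Hub96} and \cite[Proposition 24.4]{Sch17}. This isomorphism is compatible with base change and with \'etale localization on the source. It is also $\phi$-equivariant, since $\phi$ acts trivially on the \'etale sites used to define $g_!$; compare \cite[Section 8.2]{DvHKZ24}. So it descends to quotients by $\phi^\Z$.

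\subsubsection{}
Let $d=\dim\x$ and $\cS=[\Sh_{K^p}(\g)/\Gamma]$. By Section \ref{sub:Finite}, we have $\cS=\Igs_{K^p}\times_\cB[\Gr/\Gamma]$. Consider the natural maps
\[
\rho\colon\cS\to\Igs_{K^p}\times\Div,\qquad\sigma=\mathrm{pr}_2\circ\rho\colon\cS\to\Div.
\]

\begin{Lem}\label{Lem:Rho}
The map $\rho$ is separated, representable in locally spatial diamonds, smooth and surjective, and $\omega_\rho\cong\Lambda(d)[2d]$.
\end{Lem}

\begin{proof}
The map $\rho$ is a base change of $[\Gr/\Gamma]\to\cB\times\Div$, which is surjective by Theorem \ref{Thm:Conn}. By Section \ref{sub:MP}, the latter is an open part of a flag bundle. More precisely, let $\mathrm{Fl}$ be the relevant flag variety over $E$, which has dimension $d$. The flag bundle is the base change along $(\cE,D)\mapsto\cE|_D$ of the quotient by $\phi^\Z$ of
\[
[\mathrm{Fl}^\diamondsuit/G_E^\diamondsuit]\to[\spd E/G_E^\diamondsuit].
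\]
The trace isomorphism for $\mathrm{Fl}$ commutes with base change, so it is $G_E^\diamondsuit$-equivariant. It is also $\phi$-equivariant by Section \ref{sub:Trace}, so it descends to this quotient.
\end{proof}

\begin{Lem}\label{Lem:Sigma}
The map $\sigma$ is smooth, and $\omega_\sigma\cong\Lambda(d)[2d]$.
\end{Lem}

\begin{proof}
Choose an open pro-$p$ subgroup $K_p\subset G(\qp)$ such that $K=K^pK_p$ is neat, and let $N\subset K_p$ be as in \ref{S4}. The locally spatial diamond $(\Sh_{K^p}(\g)\times_{\spd E}G_E^\diamondsuit)/K_p$ is a smooth cover of $\cS$, as in \cite[Example IV.1.9]{FS21}. It is also a bundle over $\Sh_K(\g)$ with fibre $G_E^\diamondsuit/N$, which is smooth by \cite[Proposition 24.2]{Sch17}. So $\sigma$ is smooth.

The group $N$ is central in $\Gamma$ and acts trivially on $\Sh_{K^p}(\g)$. Hence $\sigma$ factors as
\[
\cS\xrightarrow{\ \beta\ }\overline{\cS}=[\Sh_{K^p}(\g)/(\Gamma/N)]\xrightarrow{\ \overline\sigma\ }\Div.
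\]
Since $K_p/N$ is open in $\Gamma/N$, the map $\Sh_K(\g)\to\overline{\cS}$ is an \'etale cover. The associated groupoid is generated by $\phi$ and by \'etale Hecke correspondences. By Section \ref{sub:Trace}, the trace isomorphism for $\Sh_K(\g)$ therefore descends to an isomorphism $\omega_{\overline\sigma}\cong\Lambda(d)[2d]$.

The map $\beta$ is a gerbe for the pro-$p$ group $N$. It is smooth and cohomologically proper, as these properties can be checked v-locally on the target and hold for $[*/N]\to *$ \cite[Lemma 9.8, Proposition 10.9 and Theorem 10.13]{Man22}. Thus $\beta_!\Lambda=\beta_*\Lambda=\Lambda$, which gives a map $\Lambda\to\beta^!\Lambda$. We can check that it is an isomorphism after trivializing the gerbe. There it is one because invariants and coinvariants agree for smooth representations of $N$ on $\Lambda$-modules. So $\omega_\beta\cong\Lambda$, and the lemma follows.
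\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Section \ref{sub:Finite}, it remains to show that $\Igs_{K^p}\to\spd\fp$ is smooth with dualizing complex $\omega\cong\Lambda[0]$. The same then holds for the open substack $\Igs^\circ_{K^p}$.

The sheaf $\Div$ is smooth over $\fp$ \cite[Proposition 24.5]{Sch17}. So $\cS$ is smooth over $\fp$ by Lemma \ref{Lem:Sigma}, and $\tau=\mathrm{pr}_1\circ\rho\colon\cS\to\Igs_{K^p}$ is a smooth cover by Lemma \ref{Lem:Rho}. Hence $\Igs_{K^p}$ is smooth; the diamond in the proof of Lemma \ref{Lem:Sigma} is a smooth chart for it. From $\sigma=\mathrm{pr}_2\circ\rho$ we get
\[
\omega_\sigma\cong\omega_\rho\otimes\tau^*\omega.
\]
The two lemmas now give a trivialization $\tau^*\omega\cong\Lambda[0]$. In particular, $\omega$ is a local system of rank one in degree zero.

We claim that this trivialization descends along $\tau$. This can be checked after base change to perfectoid spaces $S\to\Igs_{K^p}$ on which $\omega$ is trivial. If $\cE$ is the resulting $S$-point of $\cB$, then $\tau$ becomes $\cP_\cE\to S$, and the trivialization becomes a map $\cP_\cE\to\Lambda^\times$. This map factors through $S$ by Corollary \ref{Cor:Const}. Hence $\omega\cong\Lambda[0]$.
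\end{proof}

\begin{thebibliography}{DvHKZ26}

\bibitem[Del71]{Del71} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp. 389, Lecture Notes in Math. 244, Springer, 1971, 123--165.

\bibitem[Del79]{Del79} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 247--289.

\bibitem[DvHKZ24]{DvHKZ24} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[DvHKZ26]{DvHKZ26} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[Far20]{Far20} L. Fargues, \emph{Simple connexit\'e des fibres d'une application d'Abel--Jacobi et corps de classes local}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 89--124.

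\bibitem[FS21]{FS21} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GL22]{GL22} I. Gleason and J. Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv:2210.08625.

\bibitem[GLX22]{GLX22} I. Gleason, D. G. Lim and Y. Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.

\bibitem[Hub96]{Hub96} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[IM20]{IM20} N. Imai and Y. Mieda, \emph{Potentially good reduction loci of Shimura varieties}, Tunis. J. Math. \textbf{2} (2020), 399--454.

\bibitem[Kim25]{Kim25} D. Kim, \emph{Uniqueness and functoriality of Igusa stacks}, arXiv:2504.15542.

\bibitem[KP18]{KP18} M. Kisin and G. Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES \textbf{128} (2018), 121--218.

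\bibitem[KSZ21]{KSZ21} M. Kisin, S. W. Shin and Y. Zhu, \emph{The stable trace formula for Shimura varieties of abelian type}, arXiv:2110.05381.

\bibitem[Lov17]{Lov17} T. Lovering, \emph{Integral canonical models for automorphic vector bundles of abelian type}, Algebra Number Theory \textbf{11} (2017), 1837--1890.

\bibitem[LT65]{LT65} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. (2) \textbf{81} (1965), 380--387.

\bibitem[Man22]{Man22} L. Mann, \emph{The 6-functor formalism for $\Z_\ell$- and $\Q_\ell$-sheaves on diamonds}, arXiv:2209.08135.

\bibitem[Mil05]{Mil05} J. S. Milne, \emph{Introduction to Shimura varieties}, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 265--378.

\bibitem[PR24]{PR24} G. Pappas and M. Rapoport, \emph{$p$-adic shtukas and Shimura varieties}, Camb. J. Math. \textbf{12} (2024), 1--164.

\bibitem[RZ96]{RZ96} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton Univ. Press, 1996.

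\bibitem[Sch15]{Sch15} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) \textbf{182} (2015), 945--1066.

\bibitem[Sch17]{Sch17} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Schn26]{Schn26} F. Schnelle, \emph{Igusa stacks for certain abelian-type Shimura varieties}, arXiv:2601.07383.

\bibitem[ShW26]{ShW26} X. Shen and P. Wu, \emph{On $p$-adic uniformization of Shimura varieties}, arXiv:2611.40550.

\bibitem[SW20]{SW20} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton Univ. Press, 2020.

\bibitem[Zha23]{Zha23} M. Zhang, \emph{A PEL-type Igusa stack and the $p$-adic geometry of Shimura varieties}, arXiv:2309.05152.

\end{thebibliography}

\end{document}
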